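\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tow}{\overset{w}{\longrightarrow}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Limit laws for face counts]{Random Polyhedral Cones:\\ Limit Laws for Face Counts in All Regimes}
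\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_\ell$ be the number of $\ell$-dimensional faces of the cone spanned by $n$ independent uniform unit vectors in $\R^d$, and put $k=n-d$, $q=d-\ell$. Kabluchko found the limit law of $f_\ell$ for fixed $k$ and $q$. We allow both parameters to depend arbitrarily on $n$ and determine all limit laws of the standardized face count. They are governed by one quantity, $\sigma\asymp (k+q)(|k-q|+\sqrt{k+q})/(n\sqrt k)$.
\begin{itemize}
\item[(i)] If $\sigma\to0$, the limit is Kabluchko's law for fixed $k$ and is Gaussian for $k\to\infty$. There is no other case of asymptotic normality.
\item[(ii)] If $\sigma\asymp1$, three further families appear: exponential functionals of a Gaussian field on the sphere, log-normal laws and, at the Donoho--Tanner threshold, probit-normal laws with an explicit parameter.
\item[(iii)] If $\sigma\to\infty$, the number of faces or of non-faces, whichever has the smaller mean, is typically negligible compared with that mean.
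\end{itemize}
We also prove two-sided variance bounds valid for all $n>d>\ell$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Face counts of random cones}
Take independent uniform points $U_1,\ldots,U_n$ on the sphere $\mathbb S^{d-1}$ and form their positive hull $\cW_{n,d}=\pos(U_1,\ldots,U_n)$. For $n>d>\ell\ge0$, let $f_\ell$ count its $\ell$-dimensional faces, and write
\[
k:=n-d,\qquad q:=d-\ell,\qquad m:=k+q=n-\ell,\qquad F:=f_\ell\Big/\binom n\ell .
\]
If $B_j$ denotes a $\mathrm{Bin}(j,1/2)$ variable, a formula of Donoho and Tanner \cite{DT} reads
\[
p:=\E F=\P[B_{m-1}\ge k],\qquad 1-p=\P[B_{m-1}\ge q].
\]
Thus $p$ passes from $0$ to $1$ in the window $q-k=O(\sqrt m)$, known as the weak threshold. Expected face numbers in and around this window were analyzed by Hug and Schneider \cite{HS1,HS2} and by Godland, Kabluchko and Th\"ale \cite{GKT}.

To our knowledge, the only general limit theorem for $f_\ell$ itself is due to Kabluchko \cite[Theorem~6.1]{K}. For \emph{fixed} $k$ and $q$, he showed that $d(F-p)$ converges to a multiple of $1-Q_k$, where $Q_k$ is a weighted sum of chi-squared variables. This does not cover the case where $k$ or $q$ grows, and in particular not the proportional regime of Donoho and Tanner.

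\subsection{Main results}
We remove both restrictions. The precise statements are in Section~\ref{sec:statements}.

\subsubsection*{Classification of limit laws}
Theorem~\ref{thm:main} identifies every subsequential limit of $(f_\ell-\E f_\ell)/\sqrt{\Var f_\ell}$ as $n\to\infty$. In particular, asymptotic normality holds if and only if
\[
k\to\infty\qquad\text{and}\qquad m\,(|k-q|+\sqrt m)=o(n\sqrt k).
\]
For facets this means $1\ll n-d\ll d^{2/3}$. For fixed $k$, Kabluchko's law persists as long as $q=o(\sqrt d)$, and it changes at $q\asymp\sqrt d$.

\subsubsection*{The weak threshold}
If $m\asymp n$ inside the threshold window, the proportion $F$ does not concentrate. We compute its limit law, together with the joint limit law of any finite family of face events (Theorem~\ref{thm:events}).

\subsubsection*{Non-asymptotic bounds}
Theorem~\ref{thm:bounds} estimates the variance from both sides for all $n>d>\ell$. It also shows that in the proportional regime, away from the weak threshold, the number of faces or of non-faces is typically exponentially smaller than its expectation.

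\subsection{Techniques}
We start from the Gale-dual representation of $F$ as a $U$-statistic given in \cite{K}. We also take from that paper the second-order kernel and the idea of computing kernels by the kinematic formula. Here the order and the sample space of the $U$-statistic both vary, so all Hoeffding components have to be controlled at once. This is done by a Lipschitz estimate for the generating function of the conic intrinsic volumes. Obtaining exponential limits from orthogonal expansions is classical; see \cite{DM,J}.

At the weak threshold we combine a cavity argument for nonnegative least squares with Gaussian interpolation. The route from overlap concentration to a central limit theorem follows \cite{Ch,CDP,CS}. The passage from squared projections to intrinsic volumes was used for a single deterministic cone in \cite{GNP}; see also \cite{K2}.

\subsection{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line. The relations $\lesssim$ and $\asymp$ hold up to such constants. We write $(n)_j=n(n-1)\cdots(n-j+1)$, $\|\cdot\|_2$ for the $L^2$-norm, and $\tow$ for weak convergence. The norm of a matrix is its operator norm. The variable $\xi$ is standard normal with distribution function $\Phi$, and $\psi_1$ is the trigamma function. Finally, $\nu$ is the uniform law on $\mathbb S^{k-1}$, and
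\[
A(u,v):=\frac2\pi\arcsin\frac{\langle u,v\rangle}{\|u\|\|v\|}.
\]

\section{Limit theorems for face counts}\label{sec:statements}

\subsection{Statement of the limit theorem}
We normalize the number of faces or of non-faces, whichever has the smaller mean. Put $\bar p:=\min(p,1-p)$ and
\[
Z:=\frac Fp,\quad \iota:=1\quad\text{if }k\ge q,\qquad\qquad Z:=\frac{1-F}{1-p},\quad\iota:=-1\quad\text{if }k<q .
\]
Then $F-p=\iota\bar p\,(Z-1)$. Define
\[
\mu:=\frac{|k-q|+\sqrt m}{m},\qquad
\theta:=\frac{\binom{m-2}{k-1}}{2^{m-1}\bar p},\qquad
\sigma:=\frac{m(m-1)\,\theta}{\pi}\sqrt{\frac{\psi_1(k/2)}{n(n-1)}} .
\]
Lemma~\ref{lem:coins} below gives $\theta\asymp\mu$, so that
\begin{equation}\label{eq:sigma}
\sigma\asymp\frac{\mu m^2}{n\sqrt k},\qquad \frac mn\lesssim\sigma\lesssim\frac{m^2}n .
\end{equation}
Let $X$ be the continuous centered Gaussian field on $\mathbb S^{k-1}$ with covariance $A$. By its Karhunen--Lo\`eve expansion, $Q_k:=\int X^2\,d\nu$ is the variable of \cite[Theorem~6.1]{K}. For $s\in(0,1]$ put
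\begin{equation}\label{eq:rho}
\rho(s):=s\Bigl(1-\frac{2\vartheta-\sin2\vartheta}{\pi}\Bigr),\quad\text{where }\vartheta\in[0,\tfrac\pi2)\text{ solves }\tan\vartheta-\vartheta=\pi\,\frac{1-s}s .
\end{equation}
With $\rho(0):=0$, this function is continuous on $[0,1]$, and $\rho(1)=1$.

\begin{theorem}[Limit laws for face counts]\label{thm:main}
Consider any sequence of triples $n>d>\ell\ge0$ with $n\to\infty$.
\begin{itemize}
\item[(a)] If $\sigma\to0$, then $\Var Z\sim\sigma^2$ and
\[
\frac{f_\ell-\E f_\ell}{\sqrt{\Var f_\ell}}\tow
\begin{cases}(1-Q_k)/\sqrt{\Var Q_k}&\text{if $k$ is fixed},\\ \xi&\text{if }k\to\infty.\end{cases}
\]
\item[(b)] If $k$ is fixed and $m/\sqrt n\to\beta\in(0,\infty)$, then $Z\tow\int e^{\beta X(u)-\beta^2/2}\,\nu(du)$.
\item[(c)] If $k\to\infty$, $|k-q|/\sqrt m\to\infty$ and $\sigma\to\sigma_0\in(0,\infty)$, then $Z\tow e^{\sigma_0\xi-\sigma_0^2/2}$.
\item[(d)] If $(q-k)/\sqrt m\to t\in\R$ and $m/n\to s\in(0,1]$, then
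\[
F\tow\Phi\Bigl(\frac{t+\sqrt{\rho(s)}\,\xi}{\sqrt{1-\rho(s)}}\Bigr).
\]
For $s=1$ the limit is read as the indicator of $\{t+\xi>0\}$.
\item[(e)] If $\sigma\to\infty$, then both $Z$ and $(f_\ell-\E f_\ell)/\sqrt{\Var f_\ell}$ tend to $0$ in probability.
\end{itemize}
In \textup{(b)--(d)} the second moments converge as well.
\end{theorem}

Every sequence has a subsequence covered by the theorem. Indeed, we may assume that $\sigma$ and $(q-k)/\sqrt m$ converge in the extended real line, and that $k$ is constant or tends to infinity. Suppose that $0<\lim\sigma<\infty$. If $k$ is constant, then $\sigma$ is of order $m^2/n$, which leads to (b). If $k\to\infty$ and (c) does not apply, then $\sigma$ is of order $m/n$, which leads to (d).

All the limits other than $\xi$ are bounded on one side, and those in (b)--(d) are nonconstant. We obtain the following criterion.

\begin{corollary}[Normality and concentration]
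The standardized face count converges weakly to $\xi$ if and only if $k\to\infty$ and $\sigma\to0$. Moreover, $Z\to1$ in probability if and only if $\sigma\to0$.
\end{corollary}

\begin{example}[Facets]
If $k\to\infty$ and $|k-q|/\sqrt m\to\infty$, then Lemma~\ref{lem:coins} gives $\sigma\sim\sqrt2\,m|k-q|/(\pi n\sqrt k)$. So for $q=1$ and $n-d\sim x\,d^{2/3}$ with $x>0$, the ratio $f_{d-1}/\E f_{d-1}$ has a log-normal limit with $\sigma_0^2=2x^3/\pi^2$.
\end{example}

\begin{corollary}[Schl\"afli cones]
Let $\mathcal S_{n,d}$ be a uniformly chosen cell of the tessellation by $U_1^\perp,\ldots,U_n^\perp$. The weak limits in \textup{(a)--(c)}, and in \textup{(d)} with $s<1$, also hold for $f_q(\mathcal S_{n,d})$ in place of $f_\ell$, with unchanged centering and scaling.
\end{corollary}
\begin{proof}
By \cite[Theorem~3.1]{HS0}, $\mathcal S_{n,d}$ has the law of the polar of $\cW_{n,d}$ given $\cW_{n,d}\ne\R^d$. In the listed cases $\limsup k/n<1/2$. Hence the probability $\P[B_{n-1}\ge k]$ of this event tends to $1$.
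\end{proof}

\subsection{Non-asymptotic bounds}
\begin{theorem}[Moment bounds]\label{thm:bounds}
Put $\Lambda:=\min(\sigma^2,m^2/n)$. For all $n>d>\ell\ge0$,
\[
\log(1+\Var Z)\asymp\Lambda,\qquad\qquad \E\sqrt Z\le Ce^{-c\Lambda}.
\]
\end{theorem}

The second bound quantifies part (e). We do not determine the fluctuations of $\log Z$ in that regime.

For $\delta\in(1/2,1)$, let $\varrho_S(\delta)\in(0,2-1/\delta)$ be the first-moment threshold for neighborliness from \cite{DT}. It is the zero in $\varrho$ of
\[
\mathsf G(\delta,\varrho):=\mathsf H(\delta)+\delta\mathsf H(\varrho)-(1-\delta\varrho)\log2,
\]
where $\mathsf H$ is the binary entropy in natural units.

\begin{corollary}[Proportional regime]
Let $d/n\to\delta\in(0,1)$ and $\ell/d\to\varrho\ne2-1/\delta$. Then $\P[Z\le e^{-bn}]\to1$ for some $b=b(\delta,\varrho)>0$. Moreover, for every $\delta\in(1/2,1)$ there is $\varrho>\varrho_S(\delta)$ for which $\P[f_\ell=\binom n\ell]\to1$.
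\end{corollary}
\begin{proof}
By \eqref{eq:sigma}, $\Lambda\gtrsim k(k-q)^2/n^2$. Markov's inequality for $\sqrt Z$ gives the first claim with $b=c(1-\delta)(1-2\delta+\delta\varrho)^2$. For $0<\varrho<2-1/\delta$, the expected number of non-faces is $e^{n\mathsf G(\delta,\varrho)+o(n)}$ by \cite[Section~6]{HS2}. If $\varrho$ is slightly above $\varrho_S$, then $\mathsf G<b$. The number of non-faces is then less than $1$ with probability tending to $1$.
\end{proof}

On the Gale-dual side, neighborliness is the problem of a perceptron with errors. Bounds for that problem were obtained by other methods in \cite{St}, and we do not claim to improve on them.

\section{Background}

\subsection{Gale duality and the Hoeffding decomposition}
Let $V_1,V_2,\ldots$ be independent standard Gaussian vectors in $\R^k$. Let $h(V_J)$ be the indicator of $\{\pos(V_i:i\in J)=\R^k\}$. By \cite[Theorem~2.8]{K}, the indicators that $\pos(U_i:i\notin J)$ is a face, indexed by the $m$-subsets $J\subseteq\{1,\ldots,n\}$, have the same joint law as the $h(V_J)$. Put $H:=h/p$ if $\iota=1$, and $H:=(1-h)/(1-p)$ otherwise. We may then assume that
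\[
Z=\binom nm^{-1}\sum_{\#J=m}H(V_J).
\]
Let $G_j:=\E[H(V_1,\ldots,V_m)\mid V_1,\ldots,V_j]$ and $H_j:=\prod_{i\le j}(1-\E_i)\,G_j$, where $\E_i$ integrates out $V_i$. The Hoeffding decomposition is the orthogonal sum
\begin{equation}\label{eq:hoeff}
Z=\sum_{j=0}^mZ_j,\qquad Z_j=\frac{(m)_j}{(n)_j}\sum_{\#I=j}H_j(V_I),\qquad \|Z_j\|_2^2=\frac{(m)_j^2}{j!\,(n)_j}\|H_j\|_2^2 .
\end{equation}
By \cite[Sections~6.4, 6.5, 6.8]{K}, we have $H_0=1$, $H_1=0$, $H_2=-\iota\theta A$ and $\|A\|_2^2=2\psi_1(k/2)/\pi^2$. Hence $\|Z_2\|_2=\sigma$.

\subsection{Conic intrinsic volumes}
Let $\cC\subseteq\R^k$ be a polyhedral cone, $\Pi_\cC$ the metric projection onto it, and $g$ a standard Gaussian vector. Let $N$ be the dimension of the face whose relative interior contains $\Pi_\cC g$. The numbers $\upsilon_i(\cC):=\P[N=i]$ do not depend on the ambient space, and $N$ is additive under orthogonal sums of cones. We use four standard facts; see \cite{AL,MT}.

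\emph{Steiner formula.} Given $N$, the variables $\|\Pi_\cC g\|^2$ and $\dist^2(g,\cC)$ are independent, with laws $\chi^2_N$ and $\chi^2_{k-N}$.

\emph{Kinematic formula.} For $i<k$, we have $\E\upsilon_i(\cC+\pos V_1)=\frac12(\upsilon_i(\cC)+\upsilon_{i-1}(\cC))$. Thus adding $j$ random rays turns the law of $N$ into that of $\min(N+B_j,k)$, with independent summands.

\emph{Crofton formula.} Suppose that $\cC\subseteq\R^m$ is not a subspace, and let $L$ be a uniform random subspace of codimension $k$. Then $\P[\cC\cap L\ne\{0\}]=2(\upsilon_{k+1}+\upsilon_{k+3}+\cdots)$ and $\P[\cC\cap L=\{0\}]=2(\upsilon_{k-1}+\upsilon_{k-3}+\cdots)$.

\emph{Simplicial cones.} Let $\omega(\Sigma)$ be the probability that a centered Gaussian vector with covariance $\Sigma$ has positive coordinates. If $\cC$ has linearly independent generators with Gram matrix $\Gamma$, then
\begin{equation}\label{eq:simplicial}
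\upsilon_i(\cC)=\sum_{\#I=i}\omega\bigl((\Gamma_{II})^{-1}\bigr)\,\omega\bigl(((\Gamma^{-1})_{I^cI^c})^{-1}\bigr).
\end{equation}
The two factors are the internal and the external angle of the face indexed by $I$.

\section{Conditional expectation kernels}

\subsection{A formula in terms of conditioned coins}
Put $M:=m-1$ and $S_0:=|k-q|+1$. Let $\eps_1,\ldots,\eps_M$ be uniform random signs conditioned on $S:=\sum_i\eps_i\ge S_0$. The conditioning event has probability $\bar p$. For $0\le r\le M$ put $\theta_r:=\E[\eps_1\cdots\eps_r]$. Note that $\theta_1=\theta$.

\begin{lemma}[Conditioned coins]\label{lem:coins}
The variable $Y:=(S-S_0)/\sqrt M$ satisfies $\P[Y\ge y]\le e^{-y^2/4}$ for $y\ge0$. Moreover, $\theta\asymp\mu$ and $|\theta_r|\le C_r\mu^r$. If $|k-q|/\sqrt m\to\infty$, then $\theta_r\sim\mu^r$ for each fixed $r$.
\end{lemma}
\begin{proof}
For an unconditioned sum of signs and a possible value $y\ge0$, the ratio of the probabilities of $y+2$ and $y$ is $(M-y)/(M+y+2)\le e^{-(y+1)/M}$. Hence $\P[S\ge S_0+2i]\le e^{-i^2/M}$, which is the tail bound.

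Next, $(M)_r\theta_r=\E P_r$, where $P_r$ is the sum of $\eps_{i_1}\cdots\eps_{i_r}$ over tuples of distinct indices. The recursion $P_{r+1}=SP_r-r(M-r+1)P_{r-1}$ gives
\[
|P_r-S^r|\le C_r\sum_{1\le i\le r/2}M^iS^{r-2i}.
\]
Substituting $S=S_0+\sqrt M\,Y$ yields the upper bound and the asymptotics. Finally, $\E S\ge S_0$, and $\E S$ is at least the mean positive part of the unconditioned sum, which is $\asymp\sqrt M$. So $\theta=\E S/M\gtrsim\mu$.
\end{proof}

For a cone $\cC$ with $j$ given generators, define
\[
\Psi(\cC,x):=\sum_{i=0}^j\upsilon_i(\cC)(1+x)^i(1-x)^{j-i}=:\sum_{r=0}^ja_r(\cC)\,x^r .
\]
This polynomial equals $1$ at $x=0$ and is multiplicative under orthogonal sums.

\begin{lemma}[Kernel formula]\label{lem:kernel}
Let $j\le M$ and $\cC=\pos(V_1,\ldots,V_j)$. Then
\begin{align}
\E[h(V_1,\ldots,V_m)\mid V_1,\ldots,V_j]&=\sum_i\upsilon_i(\cC)\,\P[i+B_{M-j}\ge k],\label{eq:kernel1}\\
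G_j&=\sum_ra_r(\cC)\,\iota^r\theta_r .\label{eq:kernel2}
\end{align}
If $j\le M/2$, then $G_j\le C\,\E_S\Psi(\cC,\iota S/M)$. For all $j\le m$, we have $G_j\le2^j$.
\end{lemma}
\begin{proof}
Almost surely, $h=1$ if and only if $-V_m\in\pos(V_1,\ldots,V_M)$. Given $V_1,\ldots,V_M$, this has probability $\upsilon_k(\pos(V_1,\ldots,V_M))$. The kinematic formula now gives \eqref{eq:kernel1}.

A prescribed pattern of $\eps_1,\ldots,\eps_j$ with $i$ plus signs has probability $2^{-j}\P[i+B_{M-j}\ge\max(k,q)]/\bar p$. Also, $\P[i+B_{M-j}<k]=\P[j-i+B_{M-j}\ge q]$. For either value of $\iota$ we therefore get
\[
G_j=\sum_i\upsilon_i(\cC)\;\E\prod_{l\le i}(1+\iota\eps_l)\prod_{i<l\le j}(1-\iota\eps_l).
\]
Expanding the products and using exchangeability proves \eqref{eq:kernel2}. The same display gives $G_j\le2^j$ for $j\le M$, while $G_m\le1/\bar p\le2^{m-1}$.

Given $S$, the signs have the law of i.i.d.\ signs of mean $S/M$ conditioned to sum to $S$. The largest point probability of a binomial law is $\asymp(1+\text{variance})^{-1/2}$, and it is attained at the mean when the mean is an integer. So for $j\le M/2$, this conditioning multiplies the probability of any pattern of $j$ signs by at most $C$. This proves the remaining bound.
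\end{proof}

\subsection{A Lipschitz estimate}
The factor $|x|$ in the next lemma is what makes our bounds sharp near the threshold.

\begin{lemma}\label{lem:lip}
Let $\cC,\cC'$ have $j\times j$ Gram matrices $\Gamma,\Gamma'$ with spectra in $[1/4,4]$. For $|x|\le1$,
\[
|\log\Psi(\cC,x)-\log\Psi(\cC',x)|\le C|x|\,j\,\|\Gamma-\Gamma'\| .
\]
\end{lemma}
\begin{proof}
Put $\delta:=\|\Gamma-\Gamma'\|$. Then $e^{-4\delta}\Gamma\preceq\Gamma'\preceq e^{4\delta}\Gamma$, and this relation passes to inverses and principal submatrices. Comparing Gaussian densities and rescaling, we see that each term of \eqref{eq:simplicial} changes by a factor of at most $e^{4j\delta}$. This settles the case $|x|\ge1/2$.

Let $|x|\le1/2$, and realize the cones as $\Gamma^{1/2}\R^j_+$ and $\Gamma'^{1/2}\R_+^j$. By the Steiner formula,
\[
\Psi(\cC,x)=\int_{\R^j}\frac{e^{-\phi(y)/2}}{(2\pi)^{j/2}}\,dy,\qquad
\phi(y):=\frac{\|y\|^2-\dist^2(y,\cC)}{(1+x)^2}+\frac{\dist^2(y,\cC)}{(1-x)^2}\ge\frac49\|y\|^2 .
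\]
Define $\phi'$ in the same way from $\cC'$. Since $\|\Gamma^{1/2}-\Gamma'^{1/2}\|\le\delta$, the map $\Gamma'^{1/2}\Gamma^{-1/2}$ from $\cC$ onto $\cC'$ is within $2\delta$ of the identity, and so is its inverse. Hence $|\dist(y,\cC)-\dist(y,\cC')|\le2\delta\|y\|$, and $|\phi-\phi'|\le C|x|\delta\min(\phi,\phi')$. Both functions are homogeneous of degree $2$, so the two integrals differ by a factor of at most $(1+C|x|\delta)^{j/2}$.
\end{proof}

\begin{proposition}[Second moments of the kernels]\label{prop:G}
There is an absolute constant $c_0>0$ such that $\E G_j^2\le C\exp(C\mu^2j^2/k)$ for $j\le c_0k$.
\end{proposition}
\begin{proof}
We may assume $1\le j\le k/100$. Let $\mathbf V$ be the matrix with columns $V_1,\ldots,V_j$, and put $\Gamma=\mathbf V^\top\mathbf V/k$. The event $\Omega$ that the spectrum of $\Gamma$ lies in $[1/4,4]$ satisfies $\P[\Omega^c]\le2e^{-k/32}<1/4$; see \cite[Theorem~II.13]{DS}.

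Fix $|x|\le1$. By Lemma~\ref{lem:lip}, the map $\mathbf V\mapsto\log\Psi(\cC,x)$ is Lipschitz on $\Omega$ with constant $C|x|j/\sqrt k$. Extend it to all matrices with the same constant. The kinematic formula gives $\E\upsilon_i(\cC)=2^{-j}\binom ji$, so $\E\Psi(\cC,x)=1$. By Markov's inequality, the extension has median at most $\log4$. Gaussian concentration, together with the bound $\Psi\le2^j$ on $\Omega^c$, yields
\[
\E\Psi(\cC,x)^2\le Ce^{Cx^2j^2/k}+2\cdot4^je^{-k/32}\le Ce^{Cx^2j^2/k}.
\]
Now apply Lemma~\ref{lem:kernel}, Jensen's inequality and $(S/M)^2\le C\mu^2+2Y^2/M$. Since $j^2\le c_0^2kM$, we get $\E G_j^2\le Ce^{C\mu^2j^2/k}\,\E e^{Cc_0^2Y^2}$. For small $c_0$, the last factor is bounded by Lemma~\ref{lem:coins}.
\end{proof}

\section{Moment bounds}

\subsection{Proof of Theorem~\ref{thm:bounds}: The second moment}
\begin{proposition}\label{prop:second}
We always have $\E Z^2\le Ce^{C\Lambda}$. Moreover,
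\begin{align}
\|Z-1-Z_2\|_2^2&\le C\sigma^3&&\text{if }\sigma\le1,\label{eq:tail1}\\
\textstyle\sum_{j>L}\|Z_j\|_2^2&\le C(2/3)^Le^{C\sigma^2}&&\text{if }m\le n/2,\ L\ge0.\label{eq:tail2}
\end{align}
\end{proposition}
\begin{proof}
Let $\mathsf j$ be the size of the intersection of two independent uniform $m$-subsets of $\{1,\ldots,n\}$, and put $b:=m^2/n$. Then
\[
\E Z^2=\sum_j\P[\mathsf j=j]\,\E G_j^2,\qquad \P[\mathsf j\ge j]\le\E\binom{\mathsf j}j\le\frac{b^j}{j!},\qquad \E G_j^2\le2^j .
\]
In particular $\E Z^2\le\E2^{\mathsf j}\le e^b$. It remains to show that $\E Z^2\le Ce^{C\sigma^2}$. Recall that $\sigma^2\asymp\mu^2b^2/k$.

The terms with $j>11b$ contribute at most $\sum_{j\ge1}(2e/11)^j\le1$. If $11b\le c_0k$, Proposition~\ref{prop:G} bounds the other terms as required. Otherwise $\sigma^2\gtrsim\mu^2b\gtrsim\mu^2k$, and there are two cases. If $k\le m/4$, then $\mu\ge1/2$, so $b\lesssim\sigma^2$ and the bound $e^b$ suffices. If $k>m/4$, then $\mu^2m\lesssim\sigma^2$, and the usual lower bound for binomial tails gives $\E Z^2\le1/\bar p\le Ce^{C\mu^2m}$.

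For the tails, keep $k$ and $q$ but replace $n$ by some $n'\in[m,n]$. Call the resulting quantities $Z'$ and $\sigma'$. Then $\sigma'\le\sqrt2\,\sigma n/n'$, and \eqref{eq:hoeff} gives $\|Z_j\|_2^2\le(n'/n)^j\|Z_j'\|_2^2$. Choosing $n'=\lceil n/2\rceil$ proves \eqref{eq:tail2}. For \eqref{eq:tail1}, choose $n'=\max(m,\lceil\sigma n\rceil)$. Then $\sigma'\le\sqrt2$, and $n'\lesssim\sigma n$ by \eqref{eq:sigma}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}: The square root}
We change the variance of $V_1+\cdots+V_n$. For $|\tau|\le1/8$ put $\gamma:=\tau/n$. Under $\P_\tau$, let the $k$ rows of the matrix $(V_1,\ldots,V_n)$ be independent centered Gaussian vectors with covariance $\Id+\gamma\one\one^\top$, where $\one$ is the all-ones vector. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(\E\sqrt Z)^2\le\E_\tau Z\cdot\E\frac{d\P}{d\P_\tau}=\E_\tau Z\cdot\Bigl(\frac{(1+\tau)^2}{1+2\tau}\Bigr)^{k/2}\le e^{k\tau^2}\,\E_\tau Z .
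\end{equation}
Let $\cC_\gamma:=(\Id_m+\gamma\one\one^\top)^{1/2}\R_+^m$; these cones were studied in \cite{KZ}. Almost surely, $h=1$ exactly when $V_1,\ldots,V_m$ have a nontrivial nonnegative dependence. So $\E_\tau h$ is the probability that the kernel of a standard Gaussian $k\times m$ matrix meets $\cC_\gamma$ nontrivially. By the Crofton formula,
\begin{equation}\label{eq:ratio}
\E_\tau Z\le\max\bigl\{\upsilon_j(\cC_\gamma)/\upsilon_j(\cC_0):\ 0\le j\le m,\ \iota(j-k)>0\bigr\}.
\end{equation}
With $y:=\gamma/(1+j\gamma)$, formula \eqref{eq:simplicial} becomes
\[
\upsilon_j(\cC_\gamma)=\binom mj\,\omega(\Id_j-y\one\one^\top)\,\omega(\Id_{m-j}+y\one\one^\top).
\]
We claim that, for $i\le m$ and any real $y$ with $m|y|\le1/7$,
\begin{equation}\label{eq:orthant}
2^i\,\omega(\Id_i+y\one\one^\top)\le C\exp(yi^2/\pi+Cm^3y^2).
\end{equation}
Indeed, put $y':=y/(1+iy)$ and let $\xi_1,\ldots,\xi_i$ be independent standard normal variables. The left side equals $(1+iy)^{-1/2}\,\E\exp(\frac{y'}2(\sum_l|\xi_l|)^2)$. Write $\sum_l|\xi_l|=i\sqrt{2/\pi}+\sqrt i\,T$. Then $T$ is a centered $1$-Lipschitz function of the $\xi_l$, so $\E e^{xT}\le e^{x^2/2}$ and $\E e^{T^2/6}\le C$. Expand the square, and separate the linear and quadratic terms in $T$ by Cauchy--Schwarz. Since $i|y'|\le1/6$ and $|y'-y|\le2my^2$, this gives \eqref{eq:orthant}.

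It follows that the $j$-th ratio in \eqref{eq:ratio} is at most $C\exp(ym(m-2j)/\pi+Cm^3\gamma^2)$. Give $\tau$ the sign $\iota$. Then $y(m-2j)\le-|\gamma||k-q|/2$ for every $j$ in \eqref{eq:ratio}. Put $\Delta:=m|k-q|/n$. Since $m\le2k+|k-q|$, we have
\[
m^3/n^2\le m^2/n\le2k+\Delta .
\]
Therefore \eqref{eq:CS} yields $(\E\sqrt Z)^2\le C\exp(-c|\tau|\Delta+C\tau^2(k+\Delta))$. Taking $|\tau|$ to be a small multiple of $\Delta/(k+\Delta)$, we get
\[
\E\sqrt Z\le C\exp\bigl(-c\Delta^2/(k+\Delta)\bigr).
\]
If $\Delta\ge k$, then $\Lambda\le m^2/n\le3\Delta$. If $\Delta<k$, then $\Lambda\le\sigma^2\lesssim(\Delta^2+m^3/n^2)/k\le\Delta^2/k+3$. In both cases $\Lambda\lesssim1+\Delta^2/(k+\Delta)$. This proves $\E\sqrt Z\le Ce^{-c\Lambda}$.

\subsection{Proof of Theorem~\ref{thm:bounds}: Completing the argument}
H\"older's inequality and $\E Z=1$ give $\E Z^2\ge(\E\sqrt Z)^{-2}\ge ce^{c\Lambda}$. Also $\Var Z\ge\sigma^2\ge\Lambda$. Together these show that $\log\E Z^2\gtrsim\Lambda$.

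For the upper bound we use \eqref{eq:sigma} and Proposition~\ref{prop:second}. If $\sigma\le1$, then $\Lambda\asymp\sigma^2$ and $\Var Z\lesssim\sigma^2$. If $\sigma>1$, then $\Lambda\gtrsim1$ and $\E Z^2\le Ce^{C\Lambda}$. \qed

\section{Limit laws from the Hoeffding decomposition}

\subsection{Sums over matchings}
Put $W:=(\|V_1+\cdots+V_n\|^2/n-k)/\sqrt{2k}$. This is a standardized $\chi^2_k$ variable, so $W\tow\xi$ with all moments as $k\to\infty$. Let $\mathcal M_r$ be the sum of $\prod_{\{i,l\}}\langle V_i,V_l\rangle$ over all sets of $r$ disjoint pairs in $\{1,\ldots,n\}$. Let $\mathrm{He}_r$ be the monic Hermite polynomials associated with $\xi$.

\begin{lemma}\label{lem:hermite}
If $n,k\to\infty$ and $r$ is fixed, then $r!\,(n^2k/2)^{-r/2}\mathcal M_r-\mathrm{He}_r(W)\to0$ in $L^2$.
\end{lemma}
\begin{proof}
Let $P$ be the projection of $\|V_1+\cdots+V_n\|^{2r}$ onto the Wiener chaos of order $2r$. Its kernel in $(\R^n\otimes\R^k)^{\otimes2r}$ is $\one^{\otimes2r}\otimes\mathrm{Sym}(\Id_k^{\otimes r})$. Restricting $\one^{\otimes2r}$ to tuples of distinct indices turns $P$ into $2^rr!\,\mathcal M_r$. This removes the fraction $1-(n)_{2r}/n^{2r}=o(1)$ of the squared norm.

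On the other hand, $n^{-r}(2k)^{-r/2}P$ is a monic polynomial of degree $r$ in $W$, orthogonal to all polynomials of lower degree. Since the moments of $W$ converge, its coefficients converge to those of $\mathrm{He}_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Parts (a) and (e)}
Let $\sigma\to0$. By \eqref{eq:tail1}, $\Var Z\sim\sigma^2$, and the standardized face count differs by $o(1)$ in $L^2$ from
\[
\frac{\iota Z_2}\sigma=-\binom n2^{-1/2}\|A\|_2^{-1}\sum_{i<l}A(V_i,V_l).
\]
This variable does not involve $q$. For fixed $k$ it is a degenerate $U$-statistic with a fixed kernel. It converges to $(1-Q_k)/\sqrt{\Var Q_k}$ by the classical limit theorem for such statistics; see \cite[Theorem~6.4 and Section~6.7]{K}.

If $k\to\infty$, then $\sqrt k\,A(V_1,V_2)-\frac2\pi\langle V_1,V_2\rangle/\sqrt k\to0$ in $L^2$. Both kernels are degenerate, so different pairs contribute orthogonal terms. Lemma~\ref{lem:hermite} with $r=1$ gives $\iota Z_2/\sigma+W\to0$ in $L^2$. This proves (a).

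If $\sigma\to\infty$, then $\Lambda\to\infty$ by \eqref{eq:sigma}, so $\E\sqrt Z\to0$. Moreover, $\E|Z-1|\le2$ while $\Var Z\ge\sigma^2$. This proves (e). \qed

\subsection{Proof of Theorem~\ref{thm:main}: Part (b)}
Here $\iota=-1$ eventually, and $\theta_r\to1$ for each $r$. By \eqref{eq:kernel2}, $G_j$ converges uniformly to
\[
\Psi(\cC,-1)=2^j\upsilon_0(\cC)=\int\prod_{i\le j}(1+\sgn\langle u,V_i\rangle)\,\nu(du).
\]
Hence $H_j\to\int\prod_{i\le j}\sgn\langle u,V_i\rangle\,\nu(du)$. Define
\[
L_n(u):=\prod_{i\le n}\bigl(1+\beta n^{-1/2}\sgn\langle u,V_i\rangle\bigr),\qquad \widetilde Z:=\int L_n\,d\nu .
\]
The Hoeffding components of $\widetilde Z$ satisfy $\|\widetilde Z_j\|_2^2\le\beta^{2j}/j!$. By \eqref{eq:hoeff}, $\|Z_j-\widetilde Z_j\|_2\to0$ for each $j$. With \eqref{eq:tail2} we obtain $\|Z-\widetilde Z\|_2\to0$.

The signs $\sgn\langle u,V_1\rangle$ and $\sgn\langle v,V_1\rangle$ have covariance $A(u,v)$. By the central limit theorem, the finite-dimensional laws of $L_n$ converge to those of $L_\infty:=e^{\beta X-\beta^2/2}$. Replace the integral of $L_n$ or of $L_\infty$ by an average over $r$ independent uniform points. The mean square error is at most $e^{\beta^2}/r$, uniformly in $n$. Thus $\widetilde Z\tow\int L_\infty\,d\nu$. Finally, $\E\widetilde Z^2=\iint(1+\beta^2A/n)^n\,d\nu\,d\nu$ converges to $\iint e^{\beta^2A}\,d\nu\,d\nu$, the second moment of the limit. \qed

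\subsection{Proof of Theorem~\ref{thm:main}: Part (c)}
Since $\sigma\gtrsim\mu\sqrt m\cdot m/n$, we have $m/n\to0$. Also $\mu\sqrt k\to\infty$, because $k\ge m/4$ or $\mu\ge1/2$. Fix $j\ge2$; constants in this proof may depend on $j$. We determine $H_j$ up to an error $o((\mu/\sqrt k)^{j/2})$ in $L^2$.

Let $\gamma_{il}$ be the cosine of the angle between $V_i$ and $V_l$. Every fixed $L^r$-norm of $\gamma_{il}$ is $O(k^{-1/2})$. By \eqref{eq:simplicial}, the coefficients of $\Psi(\cC,x)$ are bounded functions of $\gamma=(\gamma_{il})_{i<l\le j}$ that are smooth near $0$. So, coefficientwise in $x$,
\[
\Psi(\cC,x)=\sum_{|\mathsf e|<j}P_{\mathsf e}(x)\,\gamma^{\mathsf e}+O(\|\gamma\|^j).
\]
Here $\mathsf e$ runs over loopless multigraphs on $\{1,\ldots,j\}$, and $|\mathsf e|$ is the number of edges. Insert this expansion into \eqref{eq:kernel2} and apply the orthogonal projection $\prod_i(1-\E_i)$. The remainder contributes $O(k^{-j/2})$, which is negligible. Graphs with an isolated vertex are annihilated.

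Suppose that $\mathsf e$ has $\kappa$ components and no isolated vertex. Then $\kappa\le j/2$ and $|\mathsf e|\ge j-\kappa$. The coefficient $P_{\mathsf e}$ can be computed on block diagonal Gram matrices, where $\Psi$ factorizes. Each factor equals $1$ at $x=0$, so $x^\kappa$ divides $P_{\mathsf e}$. By Lemma~\ref{lem:coins}, the contribution of $\mathsf e$ has norm at most a constant times
\[
\mu^\kappa k^{-|\mathsf e|/2}=(\mu/\sqrt k)^{j/2}\,(\mu\sqrt k)^{\kappa-j/2}\,k^{-(|\mathsf e|-j+\kappa)/2}.
\]
This is negligible unless $\mathsf e$ is a perfect matching.

For two generators, $\Psi=1-\frac2\pi x\arcsin\gamma_{12}$. So a perfect matching with $r$ edges has $P_{\mathsf e}=(-2x/\pi)^r$. We may replace $\theta_r$ by $\theta^r$, and $\gamma_{il}$ by $\langle V_i,V_l\rangle/k$, with negligible error. The resulting products are fixed by the projection. By \eqref{eq:hoeff} and \eqref{eq:sigma}, a negligible error in $H_j$ changes $Z_j$ by $o(1)$ in $L^2$. Hence $Z_j\to0$ for odd $j$. For even $j$, Lemma~\ref{lem:hermite} and $\sigma\sim\sqrt2\,m^2\theta/(\pi n\sqrt k)$ give
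\[
Z_{2r}=\frac{(m)_{2r}}{(n)_{2r}}\Bigl(-\frac{2\iota\theta}{\pi k}\Bigr)^r\mathcal M_r+o(1)=\frac{\sigma_0^r}{r!}\,\mathrm{He}_r(-\iota W)+o(1)\quad\text{in }L^2 .
\]
The claim now follows from \eqref{eq:tail2} and the identity $\sum_r\sigma_0^r\mathrm{He}_r(\xi)/r!=e^{\sigma_0\xi-\sigma_0^2/2}$. \qed

\section{The weak threshold}

Face events with disjoint complementary index sets are independent \cite[Theorem~3.1]{K}. The next result describes their dependence in the threshold window for arbitrary overlaps.

\begin{theorem}[Joint law of face events]\label{thm:events}
Let $k\to\infty$ and $(q-k)/\sqrt m\to t\in\R$. Fix $L$, and let $J_1,\ldots,J_L$ be $m$-sets with $\#(J_a\cap J_b)/m\to s_{ab}$. Then
\[
\E\prod_{a=1}^Lh(V_{J_a})\to\P[\xi_1\le t,\ldots,\xi_L\le t],
\]
where $(\xi_a)$ is a centered Gaussian vector with $\E\xi_a\xi_b=\rho(s_{ab})$.
\end{theorem}

\subsection{Projection onto a random cone}
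Let $k\to\infty$, and let $I$ be an index set with $\#I/(2k)\to\alpha\in(0,1)$. Put $\eta:=1-\alpha$, $v_i:=V_i/\sqrt k$ and $\cC:=\pos(v_i:i\in I)$. For an independent standard Gaussian vector $g$, write
\[
\Pi_\cC g=\sum_{i\in I}\lambda_iv_i\quad(\lambda_i\ge0),\qquad r:=g-\Pi_\cC g ,
\]
and set $\lambda_i:=0$ for $i\notin I$. The face dimension $N$ has the law of $\min(B_{\#I},k)$. By the Steiner formula, $\|r\|^2/k\to\eta$ in probability. On $\{N<k\}$ the coefficients are a.s.\ unique by general position; elsewhere we choose them measurably.

\begin{lemma}[Integrability]\label{lem:int}
Let $\cE:=\{N\le(1+\alpha)k/2,\ \max_i\lambda_i<k\}$. Every moment of $\lambda_i1_\cE$ stays bounded as $k\to\infty$, and $\P[\cE^c]$ decays faster than any power of $k$.
\end{lemma}
\begin{proof}
Fix $T\subseteq I$ with $\#T<k$. Let $\hat\lambda$ and $\hat r$ be the coefficients and the residual of the orthogonal projection of $g$ onto the span of $(v_i)_{i\in T}$. Up to a null set, $\lambda$ has support $T$ exactly when $\hat\lambda_i>0$ on $T$ and $\langle v_i,\hat r\rangle<0$ on $I\setminus T$. In that case $\lambda=\hat\lambda$.

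Exactly one choice of signs $\pm v_i$ produces this event, and sign changes preserve $|\hat\lambda_i|$. So, given the support $T$ and $i\in T$, the variable $\lambda_i^2$ has the law of $k\xi^2/\chi^2_{k-\#T+1}$, with independent numerator and denominator. This bounds all moments on $\{N\le(1+\alpha)k/2\}$. The complement of that event is exponentially unlikely, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}[Removing one generator]\label{lem:cavity}
For $i\in I$, let $r^i$ be the residual of $g$ for the index set $I\setminus\{i\}$. Then
\[
\eta\lambda_i=\langle v_i,r^i\rangle_++o_\P(1),\qquad \langle v_i,r-r^i\rangle=-\eta\lambda_i+o_\P(1),\qquad\|r-r^i\|=O_\P(1).
\]
\end{lemma}
\begin{proof}
Let $\cC^i$ be the smaller cone and put $P(y):=y-\Pi_{\cC^i}y$. This map is $1$-Lipschitz. The coefficient $\lambda_i$ minimizes the convex function $x\mapsto\frac12\dist^2(g-xv_i,\cC^i)$ over $x\ge0$, and $r=P(g-\lambda_iv_i)$. The derivative of this function is $-b(x)$, where $b(x):=\langle v_i,P(g-xv_i)\rangle$.

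Fix $x\ge0$ and put $f(V_i):=(P(g-xv_i)-P(g))/\sqrt k$, so that $b(x)-b(0)=\langle V_i,f\rangle$. Conditionally on everything but $V_i$, the Gaussian divergence inequality \cite[Proposition~1.3.1]{Nu} gives
\[
\E(\langle V_i,f\rangle-\operatorname{div}f)^2\le\E\|f\|^2+\E\|Df\|_{\mathrm{HS}}^2\le2x^2/k .
\]
Moreover, $\operatorname{div}f=-x(k-N')/k$, where $N'$ is the dimension of the face of $\cC^i$ onto which $g-xv_i$ projects. The vector $g-xv_i$ is isotropic Gaussian and independent of $\cC^i$, so $N'/k\to\alpha$ in probability. Hence $b(x)=b(0)-\eta x+o_\P(1)$.

Since $b$ is monotone, this holds uniformly on bounded intervals. Also, $b(0)=\langle v_i,r^i\rangle$ is tight. The first two claims follow, and $\|r-r^i\|\le\lambda_i\|v_i\|$ gives the third.
\end{proof}

\subsection{Overlaps of two correlated projections}
For standard normal variables $z,z'$ with correlation $w$, put
\[
K(w):=2\,\E z_+z'_+=\frac{\sqrt{1-w^2}+w(\pi-\arccos w)}\pi .
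\]
Note that $0\le K'\le1$ and $K(w)-wK'(w)=\sqrt{1-w^2}/\pi$.

Consider a second projection problem with data $I'$, $g'$, $(V_i')$, and mark its quantities by primes. Assume that $\#I'/(2k)\to\alpha$ and $\#(I\cap I')/(2k)\to s$. The pairs $(g,g')$ and $(V_i,V_i')$, $i\ge1$, are independent and jointly Gaussian with standard marginals. Their cross-covariances are $u_0\Id$ and $u\,\Id$ respectively, where $u_0,u\in[0,1)$ are fixed.

\begin{lemma}[Overlaps]\label{lem:overlap}
Let $R$ be the unique solution in $[-1,1]$ of $R=\eta u_0+suK(uR)$. Then, in probability,
\[
\frac1k\langle r,r'\rangle\to\eta R,\qquad\frac1k\sum_i\lambda_i\lambda_i'\to\frac{sK(uR)}\eta .
\]
\end{lemma}
\begin{proof}
Let $\hat R$ be the cosine of the angle between $r$ and $r'$, taken to be $0$ if one of them vanishes. Fix $i\ne l$ in $I$, and let $\bar r,\bar r'$ be the residuals after both indices are deleted from both problems. By Lemma~\ref{lem:cavity}, this changes the residuals by $O_\P(1)$. So their cosine $\bar R$ equals $\hat R+o_\P(1)$. Put
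\[
z_i:=\frac{\langle V_i,\bar r\rangle}{\|\bar r\|},\qquad y_i:=\frac{\langle V_i,\bar r'\rangle}{\|\bar r'\|},\qquad z_i':=\frac{\langle V_i',\bar r'\rangle}{\|\bar r'\|},
\]
and likewise for $l$. Given nonzero $\bar r,\bar r'$, the two triples are independent and Gaussian with standard marginals. The correlation of $z_i$ with $y_i$ is $\bar R$, and with $z_i'$ it is $u\bar R$.

The vectors $r^i-\bar r$ and $r'^{\,i}-\bar r'$ have norm $O_\P(1)$ and are independent of $(v_i,v_i')$. Their inner products with $v_i$ and $v_i'$ are therefore $o_\P(1)$. (Here $r'^{\,i}:=r'$ if $i\notin I'$.) Similarly, $v_i-uv_i'$ is independent of the primed problem, so $\langle v_i-uv_i',r'-r'^{\,i}\rangle=o_\P(1)$. Lemma~\ref{lem:cavity} now gives, up to $o_\P(1)$,
\[
\lambda_i=\frac{(z_i)_+}{\sqrt\eta},\qquad\lambda_i'=1_{\{i\in I'\}}\frac{(z_i')_+}{\sqrt\eta},\qquad\langle v_i,r'\rangle=\sqrt\eta\,y_i-u\eta\lambda_i' .
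\]
Let $Y_i$ be either of the two variables
\[
\lambda_i\lambda_i'-1_{\{i\in I'\}}\frac{K(u\hat R)}{2\eta},\qquad
\lambda_i\langle v_i,r'\rangle-\frac{\hat R-1_{\{i\in I'\}}uK(u\hat R)}2 .
\]
Up to $o_\P(1)$, the variables $Y_i$ and $Y_l$ are conditionally independent and centered given $\bar r,\bar r'$. On $\cE\cap\cE'$ all their moments are bounded, by Lemma~\ref{lem:int} and the inequality $|\langle v_i,r'\rangle|\le|\langle v_i,r'^{\,i}\rangle|+\lambda_i'\|v_i\|\|v_i'\|$. Hence $\E[Y_iY_l1_{\cE\cap\cE'}]\to0$. The convergence is uniform in $i\ne l$, because the expectation depends only on which of $i,l$ lie in $I'$. Chebyshev's inequality gives
\[
\frac1k\sum_i\lambda_i\lambda_i'=\frac{sK(u\hat R)}\eta+o_\P(1),\qquad
\frac1k\sum_i\lambda_i\langle v_i,r'\rangle=\alpha\hat R-suK(u\hat R)+o_\P(1).
\]
Next, $\langle g',r'\rangle=\|r'\|^2$, and $g-u_0g'$ is independent of $r'$. So $\langle g,r'\rangle/k\to\eta u_0$. Taking the inner product of $g=r+\sum_i\lambda_iv_i$ with $r'/k$, we arrive at
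\[
\hat R=\eta u_0+suK(u\hat R)+o_\P(1).
\]
Since $s\le\alpha$, the map $x\mapsto\eta u_0+suK(ux)$ is a strict contraction of $[-1,1]$. Thus $\hat R\to R$ in probability.
\end{proof}

\subsection{A joint central limit theorem for face dimensions}
\begin{proposition}\label{prop:CLT}
Let $I_1,\ldots,I_L$ satisfy $\#I_a/(2k)\to\alpha\in(0,1)$ and $\#(I_a\cap I_b)/(2k)\to s_{ab}$; the sets may coincide. Let $N_a$ be the face dimension for the projection of $g_a$ onto $\pos(V_i:i\in I_a)$, where $g_1,\ldots,g_L$ are further independent standard Gaussian vectors. Then the variables $\hat N_a:=(N_a-\#I_a/2)/\sqrt{k/2}$ converge jointly to a centered Gaussian vector with variances $\alpha$ and covariances $\rho(s_{ab})$ for $a\ne b$.
\end{proposition}
\begin{proof}
\emph{Step 1: Gaussian limit for the distances.} Let $D_a$ be the squared distance from $g_a$ to the $a$-th cone, and put
\[
T_a:=\frac1{2\sqrt k}\min_{\lambda\in[0,k]^{I_a}}\Bigl\|g_a-\sum_i\lambda_iv_i\Bigr\|^2 .
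\]
By Lemma~\ref{lem:int}, $T_a-D_a/(2\sqrt k)\to0$ in $L^1$. The function $T_a$ is locally Lipschitz. Where it is differentiable,
\[
\nabla_{g_a}T_a=r/\sqrt k,\qquad\nabla_{V_i}T_a=-\lambda_ir/k
\]
for any minimizer $\lambda$ with residual $r$. We have $\|r\|\le\|g_a\|$ and $\lambda_i\le k$. So Lemma~\ref{lem:int} shows that every moment of $\|\nabla T_a\|$ stays bounded.

Let $T_b^u$ be $T_b$ evaluated at a $u$-correlated copy of all the Gaussian variables. With probability tending to $1$,
\begin{equation}\label{eq:grad}
\langle\nabla T_a,\nabla T_b^u\rangle=\frac{\langle r,r'\rangle}k\Bigl(1_{\{a=b\}}+\frac1k\sum_i\lambda_i\lambda_i'\Bigr),
\end{equation}
in the notation of Lemma~\ref{lem:overlap} with $I=I_a$, $I'=I_b$ and $u_0=u1_{\{a=b\}}$. Hence \eqref{eq:grad} converges in $L^1$ to a constant $\kappa_{ab}(u)$.

Let $T=\sum_ax_a(T_a-\E T_a)$ for fixed real $x_a$, and let $\varphi$ be its characteristic function. The Gaussian covariance identity $\operatorname{Cov}(f_1,f_2)=\int_0^1\E\langle\nabla f_1,\nabla f_2^u\rangle\,du$ gives, locally uniformly in $y$,
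\[
\varphi'(y)=-y\int_0^1\E\bigl[\langle\nabla T,\nabla T^u\rangle e^{\mathrm iyT^u}\bigr]du=-y\,\varphi(y)\sum_{a,b}x_ax_b\int_0^1\kappa_{ab}(u)\,du+o(1).
\]
So $(T_a-\E T_a)_a$ is asymptotically Gaussian with covariances $\int_0^1\kappa_{ab}(u)\,du$.

\emph{Step 2: The covariance.} Let $a\ne b$ and $s=s_{ab}$. If $s=0$, then $\kappa_{ab}=0$. Otherwise $w:=uR$ solves $su^2=w/K(w)$, and $\kappa_{ab}(u)=sRK(w)=s^2uK(w)^2$. Differentiating the equation for $w$ gives $2suK(w)^2\,du=\pi^{-1}\sqrt{1-w^2}\,dw$. At $u=1$, the substitution $w=\cos\vartheta$ turns $w=sK(w)$ into the equation in \eqref{eq:rho}. Therefore
\[
\int_0^1\kappa_{ab}(u)\,du=\frac s{2\pi}\int_0^{\cos\vartheta}\sqrt{1-w^2}\,dw=\frac{\rho(s)}8 .
\]
Thus the variables $\hat D_a:=(D_a-\E D_a)/\sqrt{k/2}$ have a joint Gaussian limit with off-diagonal covariances $\rho(s_{ab})$.

\emph{Step 3: From distances to face dimensions.} We have $\E D_a=k-\#I_a/2+o(1)$. By the Steiner formula, given the $V_i$ and the $N_a$, the $D_a$ are independent with laws $\chi^2_{k-N_a}$. Since $(k-N_a)/k\to\eta$ in probability,
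\[
\E e^{-\mathrm i\langle x,\hat D\rangle}=e^{-2\eta\|x\|^2}\,\E e^{\mathrm i\langle x,\hat N\rangle}+o(1),\qquad x\in\R^L.
\]
By L\'evy's continuity theorem, $\hat N$ has a centered Gaussian limit with the same off-diagonal covariances. Its variances equal $\alpha$, because $N_a$ has the law of $\min(B_{\#I_a},k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:events}}
Note that $m\sim2k$. Fix $\alpha\in(0,1)$. Suppose first that each $J_a$ has a subset $I_a$ of size $j=\lfloor\alpha m\rfloor$ such that $J_a\setminus I_a$ meets no other $J_b$. Conditioning on the vectors indexed by $\bigcup_aI_a$ and using \eqref{eq:kernel1}, we get
\[
\E\prod_ah(V_{J_a})=\P\bigl[N_a+B^{(a)}_{M-j}\ge k\text{ for all }a\bigr],
\]
where the binomial variables are independent of each other and of everything else. By Proposition~\ref{prop:CLT}, the variables $(2N_a+2B^{(a)}_{M-j}-m)/\sqrt m$ converge jointly to $(\xi_a)$. Since $(2k-m)/\sqrt m\to-t$, the claim follows in this case by symmetry.

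In general, choose $I_a\subseteq J_a$ of size $j$ with $\#(I_a\cap I_b)/m\to\alpha^2s_{ab}$ for $a\ne b$. Independent uniform choices show that this is possible. Complete each $I_a$ to an $m$-set $J_a'$ with indices used nowhere else. The case already proved applies to the family $(J_a')$, with correlations $\rho(\alpha^2s_{ab})$. It also applies to each pair $(J_a,J_a')$, with correlation $\rho(\alpha)$. Since $\rho(\alpha)\to1$ as $\alpha\uparrow1$, it follows that
\[
\lim_{\alpha\uparrow1}\lim_{k\to\infty}\P[h(V_{J_a})\ne h(V_{J_a'})]=0 .
\]
Letting $\alpha\uparrow1$ and using the continuity of $\rho$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Part (d)}
Let $J_1,\ldots,J_L$ be independent uniform $m$-subsets of $\{1,\ldots,n\}$. For $a\ne b$ we have $\#(J_a\cap J_b)/m\to s$ in probability. By Theorem~\ref{thm:events},
\[
\E F^L=\E\prod_{a=1}^Lh(V_{J_a})\to\P[\xi_1\le t,\ldots,\xi_L\le t],
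\]
where all off-diagonal correlations equal $\rho=\rho(s)$. Write $\xi_a=-\sqrt\rho\,\xi+\sqrt{1-\rho}\,\xi_a'$ with independent standard normal $\xi,\xi_1',\ldots,\xi_L'$. Conditioning on $\xi$ shows that the limit is the $L$-th moment of $\Phi((t+\sqrt\rho\,\xi)/\sqrt{1-\rho})$. Since $0\le F\le1$, convergence of moments implies weak convergence. The proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
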